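# Provably single quantum many-body scars in cross-resonance circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

A single quantum many-body scar is the weakest possible violation of eigenstate thermalization. Embedding one scar in a model is easy, but the thermal character of all other eigenstates is usually inferred from small numerical simulations. Here we construct constant-depth, nearest-neighbour Floquet circuits of cross-resonance pulses on $L$ qubits for which the $x$-polarized state is provably the only nonthermal eigenstate. In every initial state orthogonal to the scar, time averages of local observables become thermal, to any fixed accuracy, within $O(L^2)$ periods. Because the bound holds in operator norm and at polynomial times, it survives arbitrary errors of inverse-polynomial size. We thereby obtain an open set of pulse sequences, almost all of them non-Clifford and with nondegenerate spectrum, that have exactly one scar. In a second parameter regime, with exponentially long period, the construction gives exponentially small errors and volume-law entanglement for every eigenstate other than the scar.

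## 1 Introduction

Quantum many-body scars are rare nonthermal eigenstates of systems that otherwise obey the eigenstate thermalization hypothesis (ETH) [1]. For a periodically driven system, ETH states that the eigenstates look locally like the infinite-temperature state. Towers of scars reveal themselves through revivals, whereas an isolated scar does not.

Larsen, Nielsen, Eckardt and Petiziol [2] asked whether ETH can be violated by just one state, and whether this can be detected. They proposed Trotterized cross-resonance sequences for transmon qubits, with the $x$-polarized state or the cluster state as an approximate scar. Their evidence that the other states are thermal is numerical, for twelve qubits, and their detection protocols compare the scar with one locally deformed state.

The difficulty in proving such a statement lies in the other $2^L-1$ eigenstates. Projector embeddings [3] and their dual-unitary versions [4] guarantee a scar but do not exclude further ones. Capizzi and Ferté [5] solved a single-scar circuit whose gates are random in time, so that it has no Floquet spectrum.

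The closest rigorous results are two recent ones. Ippoliti and Long [6] proved ETH for circuits implementing linear feedback shift registers, except on an eigenspace spanned by *two* product states. Tsuji [7] constructed related circuits with *no* exceptional state. Both works use Weil's bound on character sums, as we do. Both concern exact Clifford circuits with periods $2^L\mp1$. Their level spacing is of order $2^{-L}$, so ordinary perturbation theory protects them only against exponentially small errors.

In this work we construct circuits with *exactly one* scar, using the pulses of Ref. [2]. We prove that all orthogonal states thermalize on time average within *polynomial* time. We also prove that the conclusion holds on an *open set* of circuits of inverse-polynomial width. To our knowledge, no local Floquet model was previously proved to have a single scar. The main idea is to replace one exponentially long classical orbit by exponentially many short orbits, each of which looks random to every local probe.

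In Sec. 2 we define the circuits and state the main theorem. In Sec. 3 we implement them, choose their gates and prove the theorem. In Sec. 4 we derive eigenstate properties and measurable signatures, and in Sec. 5 we discuss the limits of the result. Three technical proofs are given in the appendices.

## 2 Parent circuits

We label the $\sigma^x$ eigenstates by bits, $|0\rangle=|+\rangle$ and $|1\rangle=|-\rangle$. The bit flip is then $X_j=\sigma_j^z$, and $Z_j=\sigma_j^x$. The scar and its projector are

$$|S\rangle=|+\rangle^{\otimes L}=|0\cdots0\rangle,\qquad \Pi=|S\rangle\langle S| .$$

Hermitian Pauli strings are written $P\propto X^aZ^c$ with $a,c\in\mathbb F_2^L$.

Consider an open chain with $L$ divisible by four. We group it into $n=L/2$ *cells* of two qubits, so that a bit string is $x=(y_1,\dots,y_n)$ with $y_j\in\mathbb F_2^2$. Cells $2k-1$ and $2k$ form the $k$th of $K=L/4$ *blocks*. A *window* is a set of $\ell$ consecutive blocks.

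Given binary $2\times2$ matrices $A_1,\dots,A_n$, with $A_n$ invertible, gate $j$ is the map

$$(y_j,\,y_{j+1})\mapsto(y_{j+1}+A_jy_j,\;y_j),\qquad 1\le j<n. \tag{1}$$

The first layer applies the gates with odd $j$. The second applies those with even $j$, together with $y_n\mapsto A_ny_n$. We call the resulting invertible linear map $M$.

Before these layers we apply phases, specified by a block-diagonal matrix $\Gamma=\bigoplus_k\Gamma_k$. Each $\Gamma_k$ is a symmetric $4\times4$ matrix with entries 0 and 1. The Floquet operator is

$$U|x\rangle=i^{\,x^{\mathsf T}\Gamma x}\,|Mx\rangle , \tag{2}$$

where the exponent is evaluated over the integers. Clearly $U|S\rangle=|S\rangle$.

A nonidentity Pauli string has thermal value zero. To separate the contribution of the scar, we define

$$P^\circ=P-\langle S|P|S\rangle\,\Pi .$$

This equals $P$ if $a\neq0$ and $P(1-\Pi)$ if $a=0$, so $\|P^\circ\|\le1$.

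**Theorem.** *Let $m,b,\ell$ be positive integers, with $m=1$ or $m\ge4$, such that $L=mb$ is divisible by four and*

$$2^b\ge4mL\,16^{\ell},\qquad L\ge68\ell+8\log_2L . \tag{3}$$

*Set*

$$T=2^b-1,\qquad \varepsilon=\left(25L^2/2^b\right)^{1/4}.$$

*There are matrices $A_j$ and $\Gamma_k$ such that, for every Pauli string $P\ne\pm 1$ supported in a window and every real $\omega$,*

$$\left\|\frac1T\sum_{t=0}^{T-1}e^{i\omega t}\,U^{-t}P^\circ U^{t}\right\|\le\varepsilon . \tag{4}$$

Two parameter regimes are of interest.

*Short-period circuits.* For any large $m$, let $b$ be the smallest positive multiple of four with $2^b\ge(mb)^3$. Then Eq. (3) holds with

$$\ell=\lfloor\tfrac14\log_2L\rfloor,\qquad T\le16L^3,\qquad \varepsilon\le\sqrt5\,L^{-1/4}. \tag{5}$$

If instead $\ell$ and a target accuracy $\varepsilon_0$ are fixed, it suffices that $2^b\ge L^2\max(25\varepsilon_0^{-4},16^\ell)$, which gives $T=O(L^2)$. No constant-depth circuit can do better than $T$ of order $L$. Indeed, flipping the first qubit of $|S\rangle$ gives an orthogonal state, and the last qubit is unaffected until the light cone reaches it.

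*Long-period circuits.* For any large $L$ divisible by four, take $m=1$ and $b=L$. Then

$$\ell=\left\lfloor\frac{L-8\log_2L}{68}\right\rfloor,\qquad T=2^L-1,\qquad\varepsilon=\sqrt{5L}\;2^{-L/4}. \tag{6}$$

## 3 Blueprint for implementation

### 3.1 Building blocks

Let $q_j=(1-\sigma_j^x)/2$. The scar annihilator engineered in Ref. [2] for neighbouring qubits is

$$h_{ij}=-\sigma_i^z+\sigma_i^z\sigma_j^x=-2X_iq_j .$$

We use it in both orientations, together with $x$ rotations:

$$R_{ij}(\theta)=e^{-i\theta h_{ij}},\qquad \Phi_j(\varphi)=e^{i\varphi q_j}. \tag{7}$$

These pulses fix $|S\rangle$ for all values of the angles.

The product $\Phi_j(-\pi/2)R_{ij}(\pi/4)$ is a CNOT gate with control $j$ and target $i$. The pulse $\Phi_j(\pi/2)$ is the Clifford phase gate. A controlled-$Z$ gate follows from the identity $(-1)^{\mu\nu}=i^{\mu}i^{\nu}i^{-(\mu\oplus\nu)}$ for bits $\mu,\nu$. Every gate in Sec. 2 acts on at most four adjacent qubits. Hence $U$ is a sequence of pulses (7) whose depth is bounded independently of $L$, $b$ and $\ell$.

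The effective Hamiltonian of a driven pair in Ref. [2] also contains a residual $zz$ term, which makes the scar approximate there. After the $\sigma_j^x$ term is cancelled, that Hamiltonian reads

$$d\,\sigma_i^z+\sigma_i^z\left(c^{zx}\sigma_j^x+c^{zz}\sigma_j^z\right),$$

with $d$ adjustable. Rotating qubit $j$ about $y$ before the pulse, and back after it, turns the bracket into $\tilde c\,\sigma_j^x$, where $\tilde c=[(c^{zx})^2+(c^{zz})^2]^{1/2}$. The choice $d=-\tilde c$ then gives exactly $\tilde c\,h_{ij}$. Errors outside this effective model are treated in Sec. 4.

### 3.2 Choice of the linear gates

Let $Q=2^b$, let $g$ generate the multiplicative group of $\mathbb F_Q$, and let $E=\{1,3,\dots,2m-1\}$. Let $p(z)$ be the product of the minimal polynomials of the $g^e$, $e\in E$, over $\mathbb F_2$. Let $p^*(z)$ be the corresponding product for the $g^{-e}$.

Polynomials act on two-sided binary sequences through the shift $(z\xi)(t)=\xi(t+1)$. The sequences annihilated by $p$ form a dual BCH code [8], denoted $\mathcal C$. We need the following standard consequence of Weil's bound, derived in Appendix A. Put $\kappa=4m\sqrt Q/T$.

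**Lemma 1.** *The $2m$ factors of $pp^*$ are distinct and have degree $b$. Every nonzero sequence $\xi$ annihilated by $pp^*$ is $T$-periodic and obeys*

$$\left|\frac1T\sum_{t=0}^{T-1}e^{i\omega t}(-1)^{\xi(t)}\right|\le
\begin{cases}\kappa,&\omega\in2\pi\mathbb Z/T,\\ b\kappa,&\omega\in\mathbb R.\end{cases} \tag{8}$$

*Moreover, $2\kappa\le b\kappa\le\varepsilon^2$.*

If $M$ has characteristic polynomial $p$, every parity $c\cdot M^tx$ is a sequence in $\mathcal C$. It is then either nearly unbiased or identically zero. For $m>1$ the polynomial $p$ is reducible, so the second alternative can occur for nonzero $c$ and $x$. We must exclude it for all local $c$ and all $2^L-1$ nonzero strings $x$ at once.

**Lemma 2.** *The $A_j$ can be chosen so that $M$ has characteristic polynomial $p$ and the following holds. For every $c\neq0$ supported in a window and every $x\ne0$, the sequence $c\cdot M^tx$ is not identically zero.*

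The proof is in Appendix B. The matrix $M$ is a block version of Fiedler's banded companion matrix [9]. With one qubit per cell, as in Ref. [6], the polynomial $p$ would fix all the gates. Two qubits per cell leave about $L$ free bits, and we show that a random choice of these bits works.

### 3.3 Choice of the phase gates

Without phases, the uniform superposition of all bit strings is a second scar, as in Ref. [6]. The next lemma removes it. For $t\in\mathbb Z$, let $P_t=U^tPU^{-t}$, and define the binary sequence $f_P$ by

$$PP_t=(-1)^{f_P(t)}P_tP .$$

**Lemma 3.** *Fix $M$ as in Lemma 2 and choose the $\Gamma_k$ independently and uniformly. With probability at least $3/4$, $f_P$ is not identically zero for any $P\propto X^aZ^c$ that is supported in a window and has $a\ne0$.*

*Proof.* Conjugation by $U$ acts on Pauli labels as

$$(a,c)\mapsto\left(Ma,\;M^{-\mathsf T}(c+\Gamma a)\right). \tag{9}$$

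Write $a_t=M^ta$, and let $a_t^{(k)}$ be its restriction to block $k$. Iterating Eq. (9) gives, for $t\ge1$,

$$f_P(t)=c\cdot(a_t+a_{-t})+\sum_{k=1}^K\sum_{t'=0}^{t-1}a^{(k)}_{t'-t}\cdot\Gamma_k\,a^{(k)}_{t'} . \tag{10}$$

At least $(K-\ell)/2$ blocks lie on one side of the window. We take this to be the right side; the argument for the left is identical.

For each such block $k$, let $t_k^\pm$ be the smallest $t\geq 1$ with $a^{(k)}_{\pm t}\neq0$. These times exist by periodicity and by Lemma 2, applied to a single-site parity. Both $M$ and $M^{-1}$ couple only adjacent blocks. Therefore $t_k^+$ and $t_k^-$ increase strictly with $k$, and so does $\tau_k=t_k^++t_k^-$.

A term of Eq. (10) containing $\Gamma_k$ vanishes unless $t'\ge t_k^+$ and $t-t'\ge t_k^-$. Hence $f_P(\tau_k)$ does not depend on any $\Gamma_{k'}$ with $k'>k$. It depends on $\Gamma_k$ through exactly one term $\beta\cdot\Gamma_k\alpha$, where $\alpha,\beta\in\mathbb F_2^4$ are nonzero.

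This term is a uniform bit. If $\alpha=\beta$, it contains a diagonal entry of $\Gamma_k$. If $\alpha\ne\beta$, it contains an off-diagonal entry, because $\alpha\beta^{\mathsf T}+\beta\alpha^{\mathsf T}\neq0$.

Revealing the $\Gamma_k$ from left to right, we find that all the $f_P(\tau_k)$ vanish with probability at most $2^{-(K-\ell)/2}$. There are at most $K\,2^{8\ell}$ labels $(a,c)$ to consider. By Eq. (3), the total failure probability is at most

$$\frac L4\,2^{17\ell/2-L/8}\le\frac14 .\qquad\square$$

### 3.4 Stroboscopic averages

We now prove the theorem, with gates chosen as in Lemmas 2 and 3.

*Case $a=0$.* We may take $P=Z^c$ with $c\neq0$. The operator $U^{-t}P^\circ U^t$ is diagonal. Its entry is zero at $x=0$ and $(-1)^{c\cdot M^tx}$ at $x\ne0$. By Lemma 2, the exponent is a nonzero sequence in $\mathcal C$. By Lemma 1, the norm in Eq. (4) is at most $\min(1,\varepsilon^2)\le\varepsilon$.

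*Case $a\ne0$.* Now $P^\circ=P$. The map (9) is block triangular, with characteristic polynomial $pp^*$. Thus $pp^*$ annihilates $f_P$, which is nonzero by Lemma 3.

Consider the $T\times T$ matrix $\Omega_{tt'}=(-1)^{f_P(t-t')}$, which records whether $P_{-t}$ and $P_{-t'}$ commute. It is symmetric and circulant. Its eigenvalues are $T$ times the averages in the first line of Eq. (8), so $\|\Omega\|\le\kappa T$.

We convert this into an operator bound by the commutation-graph argument of Refs. [10,11]. For real $\beta_t$, let $B=\sum_t\beta_tP_{-t}$. Anticommuting pairs cancel in $B^2$, and they still cancel when both orderings are multiplied by $-1$. Therefore

$$B^2=\sum_{t,t'}\Omega_{tt'}\,\beta_t\beta_{t'}P_{-t}P_{-t'} .$$

For a unit vector $\psi$, put $v_t=\beta_tP_{-t}\psi$. Then

$$\|B\psi\|^2=\sum_{t,t'}\Omega_{tt'}\langle v_t|v_{t'}\rangle\le\|\Omega\|\sum_t\|v_t\|^2\le\kappa T\sum_t\beta_t^2 .$$

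Apply this with $\beta_t=\cos(\omega t)/T$ and with $\beta_t=\sin(\omega t)/T$. The squared norms of the two resulting operators add up to at most $\kappa$. The norm in Eq. (4) is therefore at most $\sqrt{2\kappa}\le\varepsilon$. This proves the theorem. $\square$

The short-period circuits can be found in expected polynomial time. Both random choices succeed with constant probability, and there are polynomially many local labels to test. The test for Lemma 2 is a greatest common divisor (Appendix B). The test for Lemma 3 needs only $2L$ consecutive values of $f_P$.

## 4 Dynamical signatures

### 4.1 Eigenstate properties under protocol distortion

Since Eq. (4) involves only $T$ periods, it carries over to nearby unitaries whatever their level spacings.

**Corollary 1.** *Let $\tilde U$ be any unitary with $\|\tilde U-U\|\le\delta$, and put $\eta=\varepsilon+T\delta$. For any normalized eigenvectors $\psi,\phi$ of $\tilde U$, equal or not, and every $P$ as in the theorem,*

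$$\big|\langle\psi|P|\phi\rangle-\langle S|P|S\rangle\langle\psi|S\rangle\langle S|\phi\rangle\big|\le\eta . \tag{11}$$

*Proof.* We have $\|\tilde U^{-t}P^\circ\tilde U^t-U^{-t}P^\circ U^t\|\le2t\delta$. Hence Eq. (4) holds for $\tilde U$ with $\eta$ in place of $\varepsilon$. Take the matrix element between $\psi$ and $\phi$, and choose $\omega$ to cancel the difference of their eigenphases. $\square$

Suppose that $|S\rangle$ is an eigenvector of $\tilde U$. In any orthonormal eigenbasis containing it, all other $2^L-1$ vectors then obey diagonal and off-diagonal ETH, in the form $|\langle\psi|P|\phi\rangle|\le\eta$.

If the error does not preserve $|S\rangle$, Eq. (11) gives a sum rule instead. Up to $\eta$, each eigenstate deviates from equilibrium in proportion to its weight $|\langle S|\psi\rangle|^2$, and these weights add up to one. A small error can thus spread the scar over several eigenstates, but it cannot create additional nonthermal weight.

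To apply this to the pulse sequence, append a rotation $\Phi_j$ of nominal angle zero to every qubit.

**Corollary 2 (exactly one scar).** *In a short-period circuit (5), change every pulse angle by an arbitrary amount of at most $L^{-5}$. Then $|S\rangle$ remains an exact eigenstate, and all eigenstates orthogonal to it obey ETH with error $O(L^{-1/4})$. For almost every such choice of angles, the Floquet operator is non-Clifford and has nondegenerate spectrum.*

*Proof.* All pulses (7) fix $|S\rangle$. There are $O(L)$ of them, so $\delta=O(L^{-4})$ and $T\delta=O(L^{-1})$. Corollary 1 gives the ETH bound.

The discriminant of the characteristic polynomial of $\tilde U$ is analytic in the angles. It is nonzero if the appended angles and $\pi$ are rationally independent and all other angles vanish. Its zero set therefore has measure zero. Likewise, only finitely many Clifford unitaries fix $|S\rangle$, and a nonconstant analytic map takes each value on a set of measure zero. $\square$

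Conjugation by the nearest-neighbour controlled-$Z$ gates that prepare the cluster state enlarges supports by at most one site on each side. The results therefore transfer to the cluster-state scar of Ref. [2], with correspondingly shorter windows.

### 4.2 Probing the scar with local measurements

The theorem also controls every initial state, and it allows for decoherence.

**Corollary 3.** *Let each period be a quantum channel within diamond distance $2\delta$ of conjugation by $U$. The channels may differ between periods. Let $\rho$ be any initial state, with $F=\langle S|\rho|S\rangle$, and let an overline denote the average over $t=0,\dots,T-1$. Then, for every site $j$,*

$$\left|\overline{\langle\sigma_j^x\rangle}-F\right|\le\eta,\qquad
\overline{\Big\langle\Big(\frac1L\sum_i\sigma_i^x\Big)^2\Big\rangle}\le F+\eta+\frac1{2\ell}. \tag{12}$$

*Proof.* After $t$ periods, the errors change a Pauli expectation value by at most $2t\delta$. Equation (4) at $\omega=0$ then gives $|\overline{\langle P\rangle}-F\langle S|P|S\rangle|\le\eta$, which includes the first claim.

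For the second claim, divide the chain into $\lceil K/\ell\rceil$ intervals, each contained in a window. By convexity, the squared magnetization is at most the length-weighted mean of the squared magnetizations of the intervals. The single-site terms contribute $\lceil K/\ell\rceil/L\le1/(2\ell)$. The terms $\sigma_i^x\sigma_{i'}^x$ with $i\ne i'$ have total weight below one, and each has time average at most $F+\eta$. $\square$

The time-averaged polarization of any one qubit thus measures the overlap of the whole chain with the scar. The deformed state $\sigma_1^y|S\rangle$ of Ref. [2] has $F=0$. When $\eta\to0$ and $\ell\to\infty$, Eq. (12) and Markov's inequality show that its magnetization is close to zero at all but a vanishing fraction of the first $T$ times. The magnetization of the scar stays close to one. The same contrast holds for every state orthogonal to the scar.

### 4.3 Entanglement of the Floquet modes

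The long-period circuits also single out the scar by its entanglement.

**Proposition.** *For the circuits (6), $U$ has nondegenerate spectrum on the orthogonal complement of $|S\rangle$. Each of these $2^L-1$ eigenstates has half-chain second Rényi entropy*

$$S^{(2)}\ge(4\ell-2)\ln2=\frac{L}{17}\ln 2-O(\log L).$$

*All but at most one of them have $S^{(2)}\ge\frac L2\ln2-\ln6$.*

The proof is in Appendix C. The last statement follows from the estimate of Ref. [6]. The new point is that the second exceptional state of that work acquires volume-law entanglement.

## 5 Conclusion

We have shown that a constant-depth sequence of cross-resonance pulses can violate ETH in exactly one eigenstate. The property holds on an open set of pulse angles, and it has a local signature that appears in polynomial time for every initial state. The scar sits on the only fixed point of a classical map whose other orbits are all locally equidistributed. This gives a concrete form to the analogy with single-particle scarring discussed in Ref. [2].

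The result has the following limits.

- It is asymptotic. Condition (3) requires more than a hundred qubits, and the tolerated error per pulse decreases as a power of $L$. We do not claim that present devices meet these sufficient conditions.
- The gates depend on position and use large pulse angles. Thermalization of the small-step Trotter Hamiltonians of Ref. [2] remains unproved.
- The volume law is proved only for long periods. An undistorted short-period circuit has an eigenbasis with entropies at most $\ln T$, although all its vectors except the scar are locally thermal.
- The ideal circuit maps $\sigma_1^y|S\rangle$ to product states. We therefore establish the magnetization signature of Ref. [2], but not its entanglement-growth signature.

It remains open whether one model can combine polynomial-time thermalization with a volume law, and whether a scar can be proved single under scar-preserving perturbations of size-independent strength.

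## A Character sums

We use the following form of Weil's bound [12,13]. Let $H\neq0$ be a Laurent polynomial over $\mathbb F_Q$ whose exponents are odd and at most $d$ in absolute value. For every multiplicative character $\chi$, including the trivial one,

$$\Big|\sum_{y\in\mathbb F_Q^\times}\chi(y)(-1)^{\operatorname{Tr}H(y)}\Big|\le2d\sqrt Q, \tag{A.1}$$

where $\operatorname{Tr}$ is the trace to $\mathbb F_2$.

*Proof of Lemma 1.* Consider the sequences

$$\xi(t)=\operatorname{Tr}\sum_{e\in E}\left(\alpha_eg^{et}+\beta_eg^{-et}\right),\qquad\alpha_e,\beta_e\in\mathbb F_Q .$$

They are $T$-periodic. If some coefficient is nonzero, Eq. (A.1) gives the first line of Eq. (8).

Condition (3) implies $Q\ge64m^2$, so $\kappa<1$. Such a sequence is therefore nonzero, and the sequences form a binary space of dimension $2mb$. This space is annihilated by the least common multiple of the $2m$ minimal polynomials, each of degree at most $b$. Hence these polynomials are distinct and have degree $b$, and the space is the full kernel of $pp^*$.

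For general $\omega$, expand $e^{i\omega t}$ on $0\le t<T$ in the functions $e^{2\pi ikt/T}$. The $k$th coefficient has modulus at most $\min(1,1/(2d_k))$, where $d_k$ is the distance from $k$ to $\omega T/2\pi$ modulo $T$. These moduli sum to at most

$$2+\sum_{1\le j\le T/2}\frac1j\le3+\ln(T/2)\le b,$$

since Eq. (3) forces $b\ge13$. This gives the second line of Eq. (8). Finally, $b\kappa=4L\sqrt Q/T\le5L/\sqrt Q=\varepsilon^2$. $\square$

## B Existence of the linear gates

In this appendix we prove Lemma 2.

*Step 1: solution of the classical circuit.* One period of Eq. (1) gives

$$\begin{aligned}
y_1&\mapsto y_2+A_1y_1, & y_{2k+1}&\mapsto y_{2k-1},\\
y_n&\mapsto A_ny_{n-1}, & y_{2k}&\mapsto y_{2k+2}+A_{2k+1}y_{2k+1}+A_{2k}y_{2k-1},
\end{aligned}$$

for $1\le k<K$, where each arrow gives the new value of the cell. Put $s(t)=y_1(t)$. Solving for the odd cells from the left and for the even cells from the right yields

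$$y_{2k-1}(t)=s(t+1-k),\qquad y_{2k}(t)=\sum_{i=2k}^nA_i\,s(t+k-i). \tag{B.1}$$

With $A_0$ the identity, the update of $y_1$ becomes

$$\sum_{i=0}^nA_i\,s(t-i)=0 . \tag{B.2}$$

This gives a second expression for the even cells,

$$y_{2k}(t)=\sum_{i=0}^{2k-1}A_i\,s(t+k-i). \tag{B.3}$$

By Eq. (B.1), the map $x\mapsto s$ is injective. By dimension, it is a bijection onto the solutions of Eq. (B.2). It turns $M$ into the shift.

Consider the window of blocks $k_1,\dots,k_2$, with $k_2-k_1+1=\ell$. By Eqs. (B.1) and (B.3), its bits at time zero are linear functions of $s$ restricted to either one of the intervals

$$J_+=[1-k_2,\;k_2],\qquad J_-=[k_1-n,\;1-k_1].$$

Their sizes satisfy

$$|J_+|+|J_-|=n+2\ell,\qquad|J_+\cap J_-|=\ell,\qquad|J_+\cup J_-|=n+\ell. \tag{B.4}$$

*Step 2: a random family with characteristic polynomial $p$.* Let $\mathcal R=\mathbb F_2[z]/(p)$, a ring with $2^L$ elements in which $z$ is invertible. Choose $r\in\mathcal R$ uniformly, and consider the two-component sequences $s=(\xi,r\xi)$ with $\xi\in\mathcal C$.

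Every linear functional on $\mathcal C$ has the form $\xi\mapsto(w\xi)(0)$ for a unique $w\in\mathcal R$. The two components of $s(t)$ correspond to $z^t$ and $rz^t$. Call $r$ *regular* if the elements $z^i,rz^i$ with $0\le i<n$ form a basis of $\mathcal R$.

To find the probability of this event, take $\deg r<L$ and expand $r/p=\sum_{k\ge1}\gamma_kz^{-k}$. The bits $\gamma_1,\dots,\gamma_{2n}$ are independent and uniform. Regularity fails exactly when some $v\ne0$ of degree below $n$ has $\deg(vr\bmod p)<n$. This condition reads

$$\sum_{i=0}^{n-1}v_i\gamma_{i+k}=0\qquad(k=1,\dots,n).$$

So $r$ is regular exactly when an $n\times n$ binary Hankel matrix is nonsingular. Precisely half of these matrices are nonsingular [14].

For regular $r$, the vector $s(n)$ is a linear function of $s(0),\dots,s(n-1)$. This defines $A_1,\dots,A_n$ through Eq. (B.2). The shift is invertible on $\mathcal C$, and its block companion matrix has determinant $\det A_n$, so $A_n$ is invertible. By dimension, the solutions of Eq. (B.2) are exactly the pairs $(\xi,r\xi)$. Hence $M$ is conjugate to the shift on $\mathcal C$ and has characteristic polynomial $p$.

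*Step 3: local parities are units of $\mathcal R$.* A nonzero parity $c$ corresponds to some $w\ne0$, with $c\cdot M^tx=(w\xi)(t)$. If $w$ is coprime to $p$, this sequence is nonzero for every $x\neq0$. For $m=1$ the ring $\mathcal R$ is a field, and we are done.

Let $m\ge4$ and fix a window. Suppose that some nonzero parity in it is not a unit. By Step 1 there are binary Laurent polynomials $u_\pm,v_\pm$ with exponents in $J_\pm$, and a root $\lambda\in\{g^e:e\in E\}$, such that

$$w=u_++v_+r=u_-+v_-r\neq0\ \text{ in }\mathcal R,\qquad w(\lambda)=0 . \tag{B.5}$$

We bound the probability that Eq. (B.5) has a solution, without conditioning on regularity. Put $u=u_++u_-$ and $v=v_++v_-$, so that

$$u+vr\equiv0\pmod p. \tag{B.6}$$

Recall that $\lambda$ has degree $b$ over $\mathbb F_2$, so $r(\lambda)$ is uniform in $\mathbb F_Q$. There are three cases.

(a) *$u=v=0$ as Laurent polynomials.* The nonzero pair $(u_+,v_+)$ then has exponents in $J_+\cap J_-$. Since $\ell\le b$, a nonzero polynomial with these exponents cannot vanish at $\lambda$. Thus $v_+\neq0$ and $r(\lambda)=u_+(\lambda)/v_+(\lambda)$. There are at most $4^\ell$ such values for each $\lambda$, so this case has probability at most $m4^\ell/Q$.

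(b) *$(u,v)\neq(0,0)$ and $d=\gcd(v,p)\ne1$.* By Eq. (B.6), $d$ also divides $u$. For given $d$, Eq. (B.4) allows at most $4^{n+\ell-\deg d}$ such pairs. Each satisfies Eq. (B.6) with probability $2^{\deg d-L}$. Since $4^n=2^L$, this case has probability at most

$$4^\ell\sum_{d\mid p,\;d\ne1}2^{-\deg d}=4^\ell\left[(1+1/Q)^m-1\right]\le2m4^\ell/Q .$$

(c) *$\gcd(v,p)=1$.* The quadruple $(u_\pm,v_\pm)$ now determines $r$, so it satisfies Eq. (B.6) with probability $2^{-L}$. There are $4^{n+2\ell}$ quadruples in all. Eliminating $r(\lambda)$ from Eq. (B.5) gives the further constraint

$$u_+(\lambda)v_-(\lambda)+u_-(\lambda)v_+(\lambda)=0. \tag{B.7}$$

The longer of the intervals $J_\pm$ has length at least $n/2=mb/4\ge b$. As the pair belonging to it varies, its value at $\lambda$ is therefore uniform in $\mathbb F_Q^2$.

The other pair is nonzero, because $w\ne0$. If its value at $\lambda$ is nonzero, Eq. (B.7) holds for a fraction $1/Q$ of the longer pairs. The nonzero pairs that do vanish at $\lambda$ make up a fraction at most $Q^{-2}$. So at most a fraction $2/Q$ of the quadruples contribute for each $\lambda$, and this case has probability at most $2m16^\ell/Q$.

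The three bounds add up to less than $3m16^\ell/Q$. There are at most $L/4$ windows, so by Eq. (3) the total is below $1/4$. Since $r$ is regular with probability $1/2$, it has all the required properties with probability at least $1/4$. $\square$

## C Entanglement entropies

In this appendix we prove the proposition. For $m=1$ the polynomial $p$ is primitive, so $M$ permutes the $T=Q-1$ nonzero strings in one cycle.

*Eigenstates.* Consider the finite group of functions $q(x)=x^{\mathsf T}Gx\bmod4$ on $\mathbb F_2^L$, with $G$ any symmetric integer matrix. The map $q\mapsto q\circ M-q$ is an endomorphism of this group.

An element of its kernel takes one value $\gamma$ on all nonzero strings. For linearly independent $x,y$, this gives

$$2x^{\mathsf T}Gy=q(x+y)-q(x)-q(y)=-\gamma\pmod 4.$$

For independent $x,y,y'$, additivity in $y$ then gives $\gamma=2\gamma$, so $\gamma=0$. The endomorphism is thus injective, and hence surjective.

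Choose $q$ with $q(Mx)-q(x)=x^{\mathsf T}\Gamma x$ modulo 4. The diagonal Clifford unitary $D|x\rangle=i^{q(x)}|x\rangle$ conjugates the permutation $|x\rangle\mapsto|Mx\rangle$ into $U$. For a fixed $x_0\ne0$, the eigenstates orthogonal to $|S\rangle$ are therefore

$$|\psi_k\rangle=\frac{D}{\sqrt T}\sum_{t=0}^{T-1}e^{2\pi ikt/T}|M^tx_0\rangle,\qquad k=0,\dots,T-1,$$

with distinct eigenvalues $e^{-2\pi ik/T}$.

*The states with $k\ne0$.* Up to a Clifford unitary, these are the shift-register eigenstates of Ref. [6]. In those states, every nonidentity Pauli string has expectation value at most $2\sqrt Q/T$ in modulus (Ref. [6]; see also Sec. II of Ref. [7]). Half of the chain supports $T$ such strings. Its purity is thus at most

$$2^{-L/2}(1+4Q/T)\le6\cdot2^{-L/2}.$$

*The state with $k=0$.* The stabilizer state $|\Psi\rangle=Q^{-1/2}D\sum_x|x\rangle$ is fixed by $U$. Each of its nonidentity stabilizers $P$ has $a\neq0$. All the $P_t$ are then stabilizers too, so they commute and $f_P\equiv0$. By Lemma 3, no such $P$ is supported in a window.

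Let $d_j$ be the number of independent stabilizers supported on cells $1,\dots,j$. The Schmidt spectrum across the cut after cell $j$ is flat, with entropy $e_j=2j-d_j$ in bits [15]. The previous paragraph, applied to the first and last windows, gives $e_{2\ell}=e_{n-2\ell}=4\ell$.

We claim that $e_j$ is concave in $j$. Absorb the phases into the gates of the first layer, and write $U=V_2V_1$. Then $V_1$ maps $|\Psi\rangle$ to a state $|\Psi'\rangle$, and $V_2$ maps it back. Each cut is crossed by only one layer, so the two states have the same $d_j$.

Gate $j$ maps every nontrivial Pauli operator on cell $j$ to one that acts nontrivially on cell $j+1$. Indeed, by Eq. (1) a nonzero $X$ part reappears on cell $j+1$, and a pure $Z$ operator is moved there.

Take the layer containing gate $j$, and consider two groups of stabilizers of its output state. The first consists of those supported on cells $1,\dots,j$. The second consists of the images of the input stabilizers supported on these cells. Both groups have dimension $d_j$ and are supported on cells $1,\dots,j+1$. By the property just shown, their intersection is supported on cells $1,\dots,j-1$. Hence $2d_j\le d_{j+1}+d_{j-1}$, which proves concavity.

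It follows that $e_{n/2}\ge4\ell$, so the largest half-chain Schmidt coefficient of $|\Psi\rangle$ is at most $2^{-2\ell}$. Finally,

$$|\psi_0\rangle=\sqrt{Q/T}\left(|\Psi\rangle-Q^{-1/2}|S\rangle\right).$$

By the triangle inequality, its largest Schmidt coefficient is at most $\sqrt{Q/T}\,(2^{-2\ell}+2^{-L/2})\le2^{1-2\ell}$. This gives $S^{(2)}\ge(4\ell-2)\ln2$. $\square$
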